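\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[A pumping proof of the existence of infinite orbits]{A pumping proof that infinite automaton semigroups have infinite orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Francoeur's theorem that every infinite finitely generated subsemigroup of an automaton semigroup has an infinite orbit on right-infinite words. Such an orbit is found at any limit of shortest words separating two elements.
\end{abstract}

\maketitle

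\section{Introduction}

A finite state Mealy automaton rewrites words over an alphabet $A$ letter by letter, using a finite memory. For instance, the automaton of Figure~\ref{fig:halving}, started in the state $p$, turns the first, third, fifth, \dots\ occurrence of $1$ into $0$ and copies all other letters. Every choice of initial state gives a transformation of the set $A^\omega$ of right-infinite words, and these transformations generate a semigroup.

\begin{figure}[h]
\centering
\begin{tikzpicture}[->,>=stealth,auto,semithick]
  \node[draw,circle] (p) at (0,0) {$p$};
  \node[draw,circle] (q) at (3,0) {$q$};
  \path (p) edge [loop left] node {$0|0$} (p)
        (p) edge [bend left] node {$1|0$} (q)
        (q) edge [bend left] node {$1|1$} (p)
        (q) edge [loop right] node {$0|0$} (q);
\end{tikzpicture}
\caption{An automaton whose state $p$ halves the number of $1$s.}\label{fig:halving}
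\end{figure}

D'Angeli, Rodaro and W\"achter \cite{DRW} asked whether an infinite semigroup of this kind must have an infinite orbit; the question is attributed to Bondarenko in \cite{DFRW}. Francoeur showed that it must, and Mitrofanov observed that his argument extends to finitely generated subsemigroups \cite[Theorems 8 and 9]{Fra}. The purpose of this note is to give a simpler proof of both statements (Theorem~\ref{thm:main}):

\begin{thm*}
Let $S$ be the semigroup generated by a finite state Mealy automaton over $A$, and let $T$ be a finitely generated subsemigroup of $S$, for example $S$ itself. Then $T$ is infinite if and only if $T\cdot\xi$ is infinite for some $\xi\in A^\omega$.
\end{thm*}

We know of two earlier proofs. The one in \cite{Fra} first shows that orbit sizes are unbounded, and then compares the orbits of different words through homomorphisms into wreath products. The later one, by D'Angeli, Francoeur, Rodaro and W\"achter \cite[Theorem 3.2]{DFRW}, gives a more general statement. It rests on a duality theorem \cite[Proposition 3.1]{DFRW}, by which certain quotient graphs of an automaton are infinite exactly when the corresponding graphs of the dual automaton are. The problem is carried over to the dual, an infinite simple path is found there, and the conclusion is carried back.

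The proof below needs no dual or other auxiliary automaton, no quotient graph and no comparison of orbits. We take $\xi$ to be a limit of words, each of which is a shortest word on which some two elements of $T$ differ. If the orbit of $\xi$ were finite, the pigeonhole principle would let us cut a piece out of one of these words, making it shorter.

The ingredients have precedents. Recording the sections of the generators over a whole orbit is an idea of \cite{Fra}. Lemma~\ref{lem:repeat} can be read as a weak form of one implication of the duality in \cite{DFRW}, where K\"onig's lemma is also used; for a related periodicity property of finite orbits, see \cite{DFRW2}. Shortening a word between two equal configurations is the classical pumping argument \cite{RS}, and configurations are counted in \cite[Section 3]{DRWexp} to bound the length of words that enlarge an orbit. Our contribution is to apply pumping to shortest separating words, which makes the passage to the dual unnecessary.

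Section~\ref{sec:prelim} recalls the standard definitions, and Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:remarks} collects two by-products of the argument and two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Alphabets and words}

Fix a non-empty finite set $A$. We write $A^n$, $A^*$ and $A^\omega$ for the sets of words of length $n$, of finite words and of right-infinite words over $A$. The prefix of length $n$ of a word $\eta$ is denoted by $\eta[n]$.

If $W\subseteq A^*$ is infinite, there is some $\xi\in A^\omega$ such that each $\xi[n]$ is a prefix of infinitely many words of $W$. This is K\"onig's lemma: as $A$ is finite, the letters of $\xi$ can be chosen one after the other so as to keep this property.

\subsection{Mealy automata}

A \emph{finite state Mealy automaton} $(Q,A,\tau)$ consists of a finite set $Q$ of \emph{states} and a map $\tau\colon Q\times A\to A\times Q$, written $\tau(q,a)=(q\cdot a,\,q@a)$. In a diagram, this transition is an arrow from $q$ to $q@a$ with label $a|q\cdot a$. Each state acts on $A^*$ by fixing the empty word and by the rule
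\[
q\cdot(au)=(q\cdot a)\,\bigl((q@a)\cdot u\bigr)\qquad(a\in A,\ u\in A^*).
\]

\subsection{The semigroup of an automaton}

Let $S$ be the semigroup of maps $A^*\to A^*$ generated by the states. Every $s\in S$ preserves lengths and prefixes, so it also acts on $A^\omega$, and $(s\cdot\eta)[n]=s\cdot(\eta[n])$ for finite and infinite words $\eta$ alike. For $u\in A^*$, the \emph{section} $s@u$ is the unique map $A^*\to A^*$ such that
\begin{equation}\label{eq:section}
s\cdot(uy)=(s\cdot u)\,\bigl((s@u)\cdot y\bigr)\qquad\text{for all } y\in A^*.
\end{equation}
Using \eqref{eq:section} for $t$ and then for $s$ gives
\begin{equation}\label{eq:product}
(st)@u=\bigl(s@(t\cdot u)\bigr)\,(t@u).
\end{equation}
The sections of a state are states, so by \eqref{eq:product} the sections of a product of $k$ states are products of $k$ states. In particular, each element of $S$ has finitely many sections.

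\section{Proof of the theorem}\label{sec:proof}

Let $T\leq S$ be generated by a finite set $X$, and let $R$ be the finite set of all sections of elements of $X$.

\begin{defn}
A word $w\in A^*$ \emph{separates} $s$ and $t$ if $s\cdot w\neq t\cdot w$. It is \emph{critical} if, for some $s,t\in T$, it is a shortest word separating $s$ and $t$.
\end{defn}

\begin{lemma}\label{lem:repeat}
If $\xi\in A^\omega$ and $T\cdot\xi$ is finite, then there are $m<n$ such that
\begin{equation}\label{eq:repeat}
t@\xi[m]=t@\xi[n]\qquad\text{for all } t\in T.
\end{equation}
\end{lemma}

\begin{proof}
The set $O=\{\xi\}\cup T\cdot\xi$ is finite, so the maps
\[
f_n\colon X\times O\to R,\qquad (x,\eta)\mapsto x@\eta[n],
\]
cannot all be distinct. Say $f_m=f_n$ with $m<n$. Then every $t\in X$ satisfies $t@\eta[m]=t@\eta[n]$ for all $\eta\in O$. This property passes to products, because $T\cdot O\subseteq O$ and $(st)@\eta[i]=\bigl(s@(t\cdot\eta)[i]\bigr)(t@\eta[i])$ by \eqref{eq:product}. Hence it holds for every $t\in T$.
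\end{proof}

\begin{thm}\label{thm:main}
The semigroup $T$ is infinite if and only if $T\cdot\xi$ is infinite for some $\xi\in A^\omega$.
\end{thm}

\begin{proof}
A finite semigroup has finite orbits. Assume now that $T$ is infinite. For each $\ell$, two distinct elements of $T$ agree on the finitely many words of length at most $\ell$, so there is a critical word longer than $\ell$. By K\"onig's lemma, there is some $\xi\in A^\omega$ each of whose prefixes begins infinitely many critical words.

Suppose that $T\cdot\xi$ is finite, and take $m<n$ satisfying \eqref{eq:repeat}. Put $u=\xi[m]$ and $v=\xi[n]$. By the choice of $\xi$, there is a non-empty word $y$ such that $vy$ is a shortest word separating some $s,t\in T$. As $v$ is shorter than $vy$, we have $s\cdot v=t\cdot v$. Therefore, by \eqref{eq:section} and \eqref{eq:repeat},
\[
(s@u)\cdot y=(s@v)\cdot y\neq(t@v)\cdot y=(t@u)\cdot y.
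\]
By \eqref{eq:section} again, $uy$ separates $s$ and $t$. But $uy$ is shorter than $vy$, a contradiction.
\end{proof}

\section{Remarks and examples}\label{sec:remarks}

Counting the maps $f_n$ turns the proof into an estimate for orbits of finite words.

\begin{prop}\label{prop:log}
Let $T$ be infinite and let $\xi$ be as in the proof of Theorem~\ref{thm:main}. Then $|R|\geq 2$ and, for all $n\geq0$,
\[
|T\cdot\xi[n]|\geq\frac{\log(n+1)}{|X|\log|R|}-1.
\]
\end{prop}

\begin{proof}
Put $O=\{\xi[n]\}\cup T\cdot\xi[n]$, and for $0\leq i\leq n$ define $f_i\colon X\times O\to R$ by $f_i(x,\eta)=x@\eta[i]$. If $f_i=f_j$ with $i<j$, the argument of Lemma~\ref{lem:repeat} gives $t@\xi[i]=t@\xi[j]$ for all $t\in T$, which the last paragraph of the proof of Theorem~\ref{thm:main} rules out. Thus $n+1\leq|R|^{|X|\,|O|}$, and both claims follow.
\end{proof}

In general, logarithmic growth is all that one can get.

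\begin{example}
Let $T$ be generated by the state $p$ of Figure~\ref{fig:halving}, so that $|X|=1$ and $|R|=2$. If a word contains $k$ letters $1$, its image under $p^j$ contains $\lfloor k/2^j\rfloor$ of them. Hence the powers of $p$ are distinct, and $p^j$ sends every word of length $n\geq1$ to $0^n$ once $2^j>n$. Every orbit in $A^n$ therefore has at most $\lfloor\log_2n\rfloor+1$ elements, while Proposition~\ref{prop:log} provides one with at least $\lceil\log_2(n+1)\rceil-1=\lfloor\log_2n\rfloor$ elements.
\end{example}

The argument also recovers \cite[Theorem 3.2]{DFRW} for automata as defined here (that paper allows partially defined automata as well).

\begin{rem}
Let $K\subseteq Q^*$ be a non-empty suffix-closed language, and let $T$ now be the set of maps induced by the words of $K$, the empty word acting as the identity. Then Theorem~\ref{thm:main} still holds. Indeed, its proof uses the structure of $T$ only through Lemma~\ref{lem:repeat}. To prove the lemma in this setting, define $f_n\colon Q\times O\to Q$ as before. For $q_k\cdots q_1\in K$, the words $\eta_i=q_{i-1}\cdots q_1\cdot\xi$ lie in $O$, and \eqref{eq:product} gives
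\[
(q_k\cdots q_1)@\xi[n]=f_n(q_k,\eta_k)\cdots f_n(q_1,\eta_1).
\]
So $f_m=f_n$ again implies \eqref{eq:repeat}.
\end{rem}

Finally, the hypothesis that the subsemigroup be finitely generated appears in \cite[Theorem 9]{Fra} but is omitted in the introduction of that paper. It cannot be dropped, as the following example shows; we claim no novelty for it.

\begin{example}
Grigorchuk's group \cite{Gri} is a torsion group generated by a finite state automaton over $\{0,1\}$. For every word $u$, it contains a non-trivial element that fixes all right-infinite words not beginning with $u$ (see \cite{BGS}). Choose such an element $g_n$ for each word $u=1^n0$, and let $T$ be the semigroup generated by all the $g_n$. These elements have disjoint supports, so $T$ is infinite. However, $T$ fixes $111\cdots$, and the orbit of a word beginning with $1^n0$ is its orbit under the finite group $\langle g_n\rangle$.
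\end{example}

\end{document}
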